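\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[On associated varieties]{A short proof of the Duflo--Serganova theorem on associated varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a finite-dimensional contragredient Lie superalgebra. Duflo and Serganova showed that the associated variety of a module of atypicality $k$ is contained in the closure of the set of self-commuting odd elements of rank $k$, with equality for simple finite-dimensional $\gl(m|n)$-modules.

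We give a short proof of both statements, without translation functors. The main step is that, for $0<k<m$, a simple finite-dimensional $\gl(m|n)$-module of atypicality $k$ has a simple $\gl(m-1|n)$-summand of the same atypicality. This summand is the top eigenspace of a quadratic Casimir element.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An odd element $x$ of a Lie superalgebra with $[x,x]=0$ acts as a differential on every module $M$. The associated variety $X_M$ consists of those $x$ whose cohomology is non-zero. Duflo and Serganova \cite[Theorems 5.3 and 5.4]{DS} bounded $X_M$ in terms of the central character of $M$, and showed that the bound is attained by the simple finite-dimensional $\gl(m|n)$-modules. We reprove these two results.

The bound is now known to be attained for the other basic classical superalgebras as well \cite{S11,Mar}; see the survey \cite{GHSS}. For $\gl(m|n)$ the cohomology itself was computed in \cite{HW1}. All proofs of the equality for $\gl(m|n)$ that we know use translation functors. In \cite{DS} a combinatorial algorithm produces a chain of such functors leading to a stable weight, from which one passes to $\gl(k|k)$. That case is then treated with singular vectors in Verma modules.

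We replace translation functors, stable weights and the algorithm by one observation: a Casimir eigenvalue which occurs in the restriction to $\gl(m-1|n)$ can be maximized one coordinate at a time. For $\gl(k|k)$ we keep the invariant vector and the degeneration of \cite{DS}, but two commutator identities take the place of the singular vectors. Our proof of the upper bound is closer to those of \cite{DS,GHSS}. It does, however, avoid the classification of orbits, the identification of the superalgebras $\g_x$ and the description of their central characters.

Besides basic highest weight theory and the list of root systems, we quote the classical branching and Pieri rules, and the description of the center of $U(\g)$, on which the notion of atypicality of a central character rests. No result of \cite{DS} is assumed.

Section 2 fixes notation and gives a normal form for $x$. The two main theorems are stated in Section 3. The upper bound (Theorem~\ref{upper}) is proved in Section 4, and the equality (Theorem~\ref{equal}) in Sections 5 and 6.

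\section{Definitions and the cone $X$}

Throughout, $\g=\g_0\oplus\g_1$ is one of the complex Lie superalgebras $\gl(m|n)$, $\osp(2m|2n)$, $\osp(2m+1|2n)$, $D(2,1;a)$, $F_4$, $G_3$. This covers $\mathfrak{sl}(m|n)$ with $m\ne n$ too: its modules extend to $\gl(m|n)=\mathfrak{sl}(m|n)\oplus\CC$ with the same associated variety and atypicality. Let $G_0$ be the connected simply connected group with Lie algebra $\g_0$. For a $\g$-module $M$ put
\[
X=\{x\in\g_1\mid [x,x]=0\},\qquad M_x=\Ker x/xM,\qquad X_M=\{x\in X\mid M_x\neq0\}.
\]
If $M$ is finite-dimensional, then
\begin{equation}\label{rank}
X_M=\{x\in X\mid \rk(x|_M)<\tfrac12\dim M\},
\end{equation}
so in this case $X_M$ is closed and $G_0$-stable.

Fix a Cartan subalgebra $\h$ and a non-degenerate invariant form. Let $\Delta$ be the set of roots and $W$ the Weyl group. We recall some facts from \cite{K77}. The root spaces are one-dimensional, and $[\g_\alpha,\g_{-\alpha}]=\CC h_\alpha$, where $\mu(h_\alpha)=(\mu,\alpha)$. Even roots are non-isotropic. If $\alpha$ is odd and non-isotropic, then $[\g_\alpha,\g_\alpha]=\g_{2\alpha}\ne0$.

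For $\gl$ and $\osp$ the space $\h^*$ has an orthogonal basis $\eps_1,\dots,\eps_m,\delta_1,\dots,\delta_n$ with $(\eps_i,\eps_i)=1$ and $(\delta_j,\delta_j)=-1$. The isotropic roots are $\pm(\eps_i-\delta_j)$ for $\gl$ and $\pm\eps_i\pm\delta_j$ for $\osp$. Two non-proportional isotropic roots are orthogonal exactly when they share neither an $\eps_i$ nor a $\delta_j$. For the exceptional superalgebras they are never orthogonal.

Let $S_k$ be the collection of all sets of $k$ linearly independent, mutually orthogonal isotropic roots.

\begin{lemma}\label{roots}
\begin{enumerate}
\item Mutually orthogonal isotropic roots, no two of which are opposite, are linearly independent. In particular, the span of $A\in S_k$ contains no roots outside $\pm A$.
\item If $r\le k$ and $S_k\neq\varnothing$, then every member of $S_r$ is contained in a member of $S_k$.
\item If $\alpha$ is an isotropic root and $\beta\ne-\alpha$ is a root orthogonal to $\alpha$, then $[\g_\alpha,\g_\beta]=0$.
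\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate from the description above. For (3), suppose that $\alpha+\beta$ is a root. Then $\beta$ and $\alpha+\beta$ have the same length and opposite parities, so both are non-isotropic. The product of reflections $s_\beta s_{\alpha+\beta}\in W$ fixes $\alpha$ and sends $\beta$ to $\beta-2\alpha$. This is impossible, as $W$ is finite.
\end{proof}

An element $x=x_1+\dots+x_k$, where $0\neq x_i\in\g_{\alpha_i}$ and $\{\alpha_1,\dots,\alpha_k\}\in S_k$, lies in $X$ by (3). Let $X_k$ be the set of $G_0$-conjugates of all such elements, and $\bar X_k$ its closure. Elements of $X_k$ are said to have \emph{rank} $k$. Letting some of the $x_i$ tend to zero, we see from (2) that
\begin{equation}\label{closure}
X_0\cup\dots\cup X_k\subset\bar X_k\quad\text{if } S_k\ne\varnothing .
\end{equation}

The next lemma is the only part of the classification of orbits \cite[Theorem 4.2]{DS} that we need. It has a uniform proof.

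\begin{lemma}\label{normal}
Every $x\in X$ belongs to some $X_r$.
\end{lemma}

\begin{proof}
Fix a total order on $\ZZ\Delta$ compatible with addition. Write $x=x_1+\dots+x_r$ with $0\ne x_i\in\g_{\alpha_i}$ and $\alpha_1<\dots<\alpha_r$. We may assume that no conjugation removes some $x_j$ while keeping all components of smaller weight. Indeed, it suffices to choose $x$ in its orbit so that the indicator function of $\{\alpha_1,\dots,\alpha_r\}\subset\Delta$ is lexicographically least.

Suppose that $(\alpha_i,\alpha_j)\neq0$ for some $i\le j$. Take $j$ minimal, then $i$ minimal, and put $\gamma=\alpha_i+\alpha_j$. Then $(\gamma,\alpha_i)\ne0$, and for $p<i$ the root $\alpha_p$ is isotropic and orthogonal to $\alpha_i$ and $\alpha_j$. Any other expression $\gamma=\alpha_p+\alpha_q$ with $p\le q$ has either $i<p\le q<j$ or $p<i$. The first case would give $(\gamma,\alpha_i)=0$. In the second, $\alpha_q=\gamma-\alpha_p$ is orthogonal to $\alpha_p$, so $[x_p,x_q]=0$ by Lemma~\ref{roots}(3). Thus the component of weight $\gamma$ of $[x,x]=0$ gives $[x_i,x_j]=0$. This excludes $i=j$, for then $\alpha_i$ would be odd and non-isotropic.

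Choose $y\in\g_{-\alpha_i}$ with $[[x_i,y],x_j]=x_j$. The even element $u=[y,x_j]$ has weight $\alpha_j-\alpha_i>0$. We have $[u,x_i]=-x_j$ by the Jacobi identity, and $[u,x_p]=0$ for $p<i$ by Lemma~\ref{roots}(3). Hence $\exp(\ad u)$ removes $x_j$ and keeps all components of smaller weight, a contradiction.

So the $\alpha_i$ are isotropic and mutually orthogonal. Each pair of opposite roots $\pm\alpha$ among them contributes a non-zero multiple of $h_\alpha$ to $[x,x]$. By Lemma~\ref{roots}(1) these contributions cannot cancel. Hence there are no such pairs, and $\{\alpha_1,\dots,\alpha_r\}\in S_r$.
\end{proof}

\section{Atypicality and the main theorems}

Choose a system of positive roots, with Weyl vector $\rho$. Let $M_\lambda$ and $L_\lambda$ be the Verma module and the simple module of highest weight $\lambda$. An element $z$ of the center $Z$ of $U(\g)$ acts on them by a scalar $\chi_\lambda(z)=p_z(\lambda+\rho)$, where $p_z$ is a polynomial on $\h^*$. The following description of $Z$ is due to Kac, Sergeev and Gorelik \cite{K84,Ser,Gor}; see also \cite[Chapter 13]{Mus}.

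\begin{theorem}\label{HC}
The polynomial $p_z$ does not depend on the choice of positive roots. The map $z\mapsto p_z$ is an isomorphism from $Z$ onto the algebra $I$ of $W$-invariant polynomials $p$ such that $p(\nu+t\alpha)=p(\nu)$ whenever $\alpha$ is an isotropic root, $(\nu,\alpha)=0$ and $t\in\CC$.
\end{theorem}

For $\nu\in\h^*$ let $\at(\nu)$ be the largest $k$ such that $\nu$ is orthogonal to some $A\in S_k$. The \emph{atypicality} of $\lambda$, of $L_\lambda$ and of $\chi_\lambda$ is $\at(\lambda+\rho)$. It depends only on $\chi_\lambda$, as Lemma~\ref{separate} below shows.

\begin{theorem}\label{upper}
Let $M$ be a $\g$-module, of any dimension, with a central character of atypicality $k$. Then $X_M\subset\bar X_k$.
\end{theorem}

\begin{theorem}\label{equal}
Let $\g=\gl(m|n)$, and let $L$ be a simple finite-dimensional $\g$-module of atypicality $k$. Then $X_L=\bar X_k$.
\end{theorem}

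The simple finite-dimensional $\mathfrak{sl}(m|n)$-modules are the restrictions of these modules $L$, so Theorem~\ref{equal} applies to them as well.

\section{Exact central elements and the proof of Theorem~\ref{upper}}

For $x$ of rank greater than $k$ we shall find a central element which is invertible on $M$ and lies in $[x,U(\g)]$. The first lemma supplies this element; compare Musson's Nullstellensatz \cite{Mus19}.

\begin{lemma}\label{separate}
If $\at(\nu_0)=k$, then there is $p\in I$ such that $p(\nu_0)\ne0$ and $p(\nu)=0$ whenever $\at(\nu)>k$.
\end{lemma}

\begin{proof}
For exceptional $\g$ take $p=1$ if $k=1$. If $k=0$, take the product of $(\nu,\alpha)$ over all isotropic roots $\alpha$.

For $\gl$ put $a_i=(\nu,\eps_i)$ and $b_j=(\nu,\delta_j)$. For $\osp$ let $a_i$ and $b_j$ be the squares of these numbers. Consider the expansion at $u=\infty$
\begin{equation}\label{F}
F_\nu(u)=\frac{\prod_{i=1}^m(u-a_i)}{\prod_{j=1}^n(u-b_j)}=\sum_l c_l(\nu)u^{-l}.
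\end{equation}
The $c_l$ belong to $I$, because a factor common to the numerator and the denominator cancels. Exactly $\at(\nu)$ factors cancel, so the reduced denominator has degree $n-\at(\nu)$.

This degree is the rank of the Hankel matrix $(c_{i+j}(\nu))_{i\ge1,\,j\ge0}$, as Kronecker observed. Indeed, the kernel of the matrix consists of the coefficient vectors of the polynomials $Q(u)$ for which $QF_\nu$ is a polynomial. So we can take for $p$ a minor of size $n-k$ which is non-zero at $\nu_0$ (with $p=1$ if $k=n$).
\end{proof}

The proof of the second lemma uses the homotopy $[x,y]$ and the highest vector test of \cite[Section 6]{DS}, and the isomorphism $U(\g)_x\cong U(\g_x)$ as in \cite[Section 3]{GHSS}.

\begin{lemma}\label{exact}
Let $A=\{\alpha_1,\dots,\alpha_r\}\in S_r$ and $x=x_1+\dots+x_r$ with $0\neq x_i\in\g_{\alpha_i}$. If $z\in Z$ and $p_z$ vanishes on $A^\perp$, then $z\in[x,U(\g)]$.
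\end{lemma}

\begin{proof}
The cohomology $\g_x$ of $\ad x$ is a Lie superalgebra. The natural homomorphism $U(\g_x)\to U(\g)_x$ is bijective, since symmetrization identifies it with the K\"unneth isomorphism $S(\g_x)\to S(\g)_x$. So the class of $z$ is a central element $\bar z\in U(\g_x)$, and we must show that $\bar z=0$.

First we find the root decomposition of $\g_x$. Let $\h_A$ be the span of the $h_{\alpha_i}$. Choose $y=\sum y_i$, with $0\ne y_i\in\g_{-\alpha_i}$, so that $h=[x,y]=\sum[x_i,y_i]$ is generic in $\h_A$. The semisimple operator $\ad h$ is homotopic to zero. Hence $\g_x$ is the cohomology of its kernel $\h\oplus\bigoplus_{\beta\perp A}\g_\beta$, and Lemma~\ref{roots}(3) gives
\[
\g_x=\h_x\oplus\bigoplus_{\beta\in\Delta_x}\CC e_\beta,\qquad \h_x=\h_A^\perp/\h_A,\qquad \Delta_x=(\Delta\cap A^\perp)\setminus\pm A,
\]
where $e_\beta$ spans $\g_\beta$. By Lemma~\ref{roots}(1), each $[e_{-\beta},e_\beta]$ is non-zero in $\h_x$.

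By the same lemma there is a real linear function $\ell$ on $\mathbb R\Delta$ with $\ell(\alpha_i)=1$ and $|\ell(\beta)|>1$ for all roots $\beta\notin\pm A$. Use it to define the positive roots. Then the $\alpha_i$ are simple, so $(\rho,\alpha_i)=\frac12(\alpha_i,\alpha_i)=0$. Write $\g_x=\mathfrak n^-\oplus\h_x\oplus\mathfrak n^+$ accordingly, and let $\bar z_0\in S(\h_x)$ be the projection of $\bar z$ along $\mathfrak n^-U(\g_x)+U(\g_x)\mathfrak n^+$.

Let $\mu\in A^\perp$. Let $v$ be the highest vector of $M_\mu$, and let $\varphi\colon M_\mu\to\CC$ be the coefficient of $v$ in the weight decomposition. Clearly $xv=0$. The weight space of weight $\mu-\alpha_i$ is $\CC y_iv$, and $x_iy_iv=0$; hence $\varphi(xM_\mu)=0$. So both $v$ and $\varphi$ descend to $(M_\mu)_x$, where we compute
\[
\bar z_0(\mu)=\varphi(\bar zv)=p_z(\mu+\rho)=0 .
\]
Every linear function on $\h_x$ comes from some $\mu\in A^\perp$. Thus $\bar z_0=0$.

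It remains to repeat the usual proof that the Harish-Chandra projection is injective. If $\bar z\neq0$, its symbol $P\in S(\g_x)$ is a non-zero invariant, and each monomial of $P$ contains a root vector. Let $P_d$, $d\ge1$, be the non-zero part of $P$ of least degree $d$ in the root vectors. The part of degree $d-1$ of the equation $[e_{-\beta},P]=0$ reads
\[
[e_{-\beta},e_\beta]\,\partial P_d/\partial e_\beta=0 .
\]
So $\partial P_d/\partial e_\beta=0$ for all $\beta\in\Delta_x$. Then $P_d=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $\chi_\lambda$ be the central character of $M$. Choose $z\in Z$ so that $p_z$ is the polynomial given by Lemma~\ref{separate} for $\nu_0=\lambda+\rho$. Then $z$ is invertible on $M$.

Let $x\in X\setminus\bar X_k$. By Lemma~\ref{normal} and \eqref{closure}, $x\in X_r$ for some $r>k$. Since $G_0$ acts on $U(\g)$ and fixes $z$, Lemma~\ref{exact} gives $z=xw+wx$ for some $w\in U(\g)$. So $z$ is both invertible and zero on $M_x$, and $M_x=0$.
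\end{proof}

\section{Restriction to $\gl(m-1|n)$}

From now on $\g=\gl(m|n)$, with matrix units $E_{ij}$, the upper triangular Borel subalgebra and the grading $\g=\g(-1)\oplus\g(0)\oplus\g(1)$ by blocks. Let $\g'=\gl(m-1|n)$ be the subalgebra obtained by omitting the $m$-th row and column. Objects attached to $\g'$ carry a prime, and modules are considered up to change of parity. The aim of this section is the following result.

\begin{theorem}\label{branch}
Let $L$ be a simple finite-dimensional $\g$-module of atypicality $k$, where $0<k<m$. Then the restriction of $L$ to $\g'$ has a simple direct summand of atypicality $k$.
\end{theorem}

In the language of weight diagrams, the summand is obtained by deleting one core symbol. This operation on weights is familiar from Serganova's equivalence of blocks \cite{S98}, which is built from translation functors. Related uses of restriction appear in \cite[Section 7]{HW2}, for the principal block, and in \cite[Section 3]{ESS}, for defect one.

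We write a weight as $\lambda=(a\,|\,b)$, where
\[
a_i=(\lambda,\eps_i)+m-i,\qquad b_j=(\lambda,\delta_j)+j-1 .
\]
Up to a common additive constant, these are the numbers in \eqref{F} for $\nu=\lambda+\rho$. The module $L_\lambda$ is finite-dimensional if and only if all $a_i-a_{i+1}$ and $b_{j+1}-b_j$ are positive integers. We then call $\lambda$ \emph{dominant} and regard $a$ and $b$ also as sets. The atypicality of $\lambda$ is $|a\cap b|$. The \emph{core} $(a\setminus b,\ b\setminus a)$ records the zeros and poles of \eqref{F}, so it depends only on $\chi_\lambda$.

For dominant $\lambda$ let $V_\lambda$ be the simple $\g(0)$-module of highest weight $\lambda$. Extend it to $\mathfrak p=\g(0)\oplus\g(1)$ by letting $\g(1)$ act by zero. The Kac module
\[
K_\lambda=U(\g)\otimes_{U(\mathfrak p)}V_\lambda=\Lambda(\g(-1))\otimes V_\lambda
\]
is a finite-dimensional highest weight module with simple quotient $L_\lambda$. Its branching is known; see \cite[Section 3.2]{GZ} and the references there. We need it only in the form of a filtration.

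\begin{lemma}\label{kac}
Let $\lambda=(a\,|\,b)$ be dominant with integer entries. Over $\g'$ the module $K_\lambda$ has a filtration whose factors are the Kac modules $K'_{(a'|b')}$, one for each dominant $(a'\,|\,b')$ with integer entries such that
\begin{equation}\label{interlace}
a_{i+1}\le a'_i\le a_i-1,\qquad b'_j\in\{b_j-1,\ b_j\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\g(-1)=\g'(-1)\oplus\mathfrak u$, where $\mathfrak u\cong\CC^n$ is spanned by the $E_{m+j,m}$. The space $[\g'(1),\mathfrak u]$ is spanned by the $E_{im}$ with $i<m$, which commute with $\mathfrak u$. Hence $N=\Lambda(\mathfrak u)\otimes V_\lambda$ is a $\mathfrak p'$-submodule of $K_\lambda$, and $K_\lambda\cong U(\g')\otimes_{U(\mathfrak p')}N$ by the PBW theorem. A composition series of $N$ therefore induces a filtration by Kac modules, one for each simple $\g'(0)$-summand of $N$.

These summands are given by two classical multiplicity-free rules \cite{GW}. Restriction from $\gl(m)$ to $\gl(m-1)$ replaces a highest weight $(\lambda_i)$ by all integral $(\lambda'_i)$ with $\lambda_{i+1}\le\lambda_i'\le\lambda_i$. Tensoring a simple $\gl(n)$-module with $\Lambda(\CC^n)$ adds $0$ or $1$ to each coordinate of its highest weight, in all ways which keep it dominant. In our coordinates these conditions become \eqref{interlace}.
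\end{proof}

\begin{proof}[Proof of Theorem~\ref{branch}]
Let $L=L_\lambda$ with $\lambda=(a\,|\,b)$. As $k>0$, all entries of $\lambda$ are congruent modulo $\ZZ$. As $k<m$, the set $a\setminus b$ is not empty. Twisting by a multiple of the supertrace shifts all entries by the same number. So we may assume that the entries are integers and that $0\in a\setminus b$.

For any such $\lambda$ define a weight $\bar\lambda$ of $\g'$ as follows: \emph{delete the entry $0$ and subtract $1$ from every positive entry}. For example, $(3,0,-2\,|\,{-2},3)$ becomes $(2,-2\,|\,{-2},2)$. We have applied an increasing bijection $\ZZ\setminus\{0\}\to\ZZ$ to the remaining entries. Hence $\bar\lambda$ is dominant, has atypicality $k$, and determines $\lambda$.

Let $\Omega$ be the central element of $U(\g')$ which acts on modules of highest weight $(a'\,|\,b')$ by
\[
q(a'\,|\,b')=\sum_i\bigl(a_i'+\tfrac12\bigr)^2-\sum_j\bigl(b_j'+\tfrac12\bigr)^2 .
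\]
It is a linear combination of the quadratic Casimir element, the identity matrix of $\g'$ and $1$. We maximize $q$ subject to \eqref{interlace}, one term at a time. Since $0\in a$, for each $i$ either $a_{i+1}\ge0$ or $a_i\le0$. The unique best choice is $a'_i=a_i-1$ in the first case and $a_i'=a_{i+1}$ in the second. Since $0\notin b$, the unique best choice of $b'_j$ is $b_j-1$ if $b_j>0$ and $b_j$ if $b_j<0$. Thus \emph{$q$ attains its maximum only at $\bar\lambda$}.

For a finite-dimensional $\g$-module $M$ let $R(M)$ be the generalized eigenspace of $\Omega$ with eigenvalue $q(\bar\lambda)$. It is a direct summand of $M$ over $\g'$, and the functor $R$ is exact. We show that $R(L_\lambda)=L'_{\bar\lambda}$, by an argument modelled on Jantzen's \cite{Jan}.

Let $L_\mu$ be a composition factor of $K_\lambda$. Then $\mu$ has integer entries and the same core as $\lambda$. So $\bar\mu$ is defined, and $q(\bar\mu)=q(\bar\lambda)$ because the entries outside the core cancel in $q$. By Lemma~\ref{kac} and the uniqueness of the maximum, both applied to $\mu$,
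\[
R(K_\mu)=K'_{\bar\mu}.
\]
Hence $R(L_\mu)$ is a quotient of $K'_{\bar\mu}$.

The module $L_\mu$ has a non-degenerate symmetric bilinear form for which $E_{ij}$ is adjoint to $E_{ji}$. The operator $\Omega$ is self-adjoint, so the form stays non-degenerate on $R(L_\mu)$. A proper submodule of $R(L_\mu)$ is orthogonal to the highest vector, hence to all of $R(L_\mu)$, and so it vanishes. Therefore $R(L_\mu)$ is either $L'_{\bar\mu}$ or zero.

Finally, $L'_{\bar\lambda}$ is a composition factor of $R(K_\lambda)=K'_{\bar\lambda}$. By exactness it equals $R(L_\mu)$ for some composition factor $L_\mu$ of $K_\lambda$. Then $\bar\mu=\bar\lambda$, so $\mu=\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{equal}}

We begin with $\g=\gl(k|k)$. Put $e_i=E_{i,k+i}$ and $f_i=E_{k+i,i}$. The vector $v$ and the degeneration in the next proof come from \cite[Section 10]{DS}.

\begin{lemma}\label{base}
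Let $L$ be a simple finite-dimensional $\gl(k|k)$-module of atypicality $k$. Let $0\le p\le k$ and $x=e_1+\dots+e_p+f_{p+1}+\dots+f_k$. Then $L_x\neq0$.
\end{lemma}

\begin{proof}
Put $e=\sum e_i$ and $f=\sum f_i$, and let $\mathfrak k$ be the diagonal copy of $\gl(k)$ in $\g(0)=\gl(k)\oplus\gl(k)$. Multiplying block matrices, we find
\[
[\g(1),f]=\mathfrak k=[e,\g(-1)].
\]
The module $L=L_\lambda$ is graded, with $L(0)=V_\lambda$ and $L(-i-1)=\g(-1)L(-i)$ for $i\geq0$. Atypicality $k$ means that $b_j=a_{k+1-j}$ for all $j$. This says that $L(0)=E\boxtimes E^*$ for a simple $\gl(k)$-module $E$. So $L(0)=\End E$ as a $\mathfrak k$-module. Let $v$ be the identity of $E$. Then $\mathfrak kv=0$, and $v\notin\mathfrak kL(0)$ because its trace is non-zero.

Clearly $ev=0$. Also $\g(1)fv=\mathfrak kv=0$, so $fv$ generates a submodule lying in negative degrees. As $L$ is simple, $fv=0$. On the other hand, the component of degree zero of any vector in $(e+f)L$ lies in
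\[
eL(-1)=e\,\g(-1)L(0)=\mathfrak kL(0).
\]
Thus $v$ is in the kernel of $e+f$ but not in its image. Now $(e+f)^2=[e,f]$ is central in $\g$ and kills $v$, so it is zero on $L$. Therefore the rank of $e+f$ on $L$ is less than $\frac12\dim L$.

For $t\neq0$, a suitable diagonal matrix conjugates $t(e+f)$ to $x+t^2x^{\top}$, where $x^\top$ is the transpose of $x$. So these elements too have rank less than $\frac12\dim L$ on $L$, and the same holds for their limit $x$ as $t\to0$. By \eqref{rank}, $L_x\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equal}]
We have $X_L\subset\bar X_k$ by Theorem~\ref{upper}. Since $X_L$ is closed, it remains to show that $X_k\subset X_L$. This is obvious for $k=0$, so let $k>0$.

Apply Theorem~\ref{branch} $m-k$ times. Then use the isomorphism $\gl(k|n)\cong\gl(n|k)$, which preserves the atypicality of central characters, and apply it $n-k$ more times. We find that the restriction of $L$ to a coordinate subalgebra $\gl(k|k)$ has a simple direct summand $N$ of atypicality $k$.

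Using permutation matrices and diagonal matrices, we see that every $G_0$-orbit in $X_k$ contains one of the elements $x\in\gl(k|k)$ of Lemma~\ref{base}. For such an $x$, the space $N_x$ is a non-zero direct summand of $L_x$. As $X_L$ is $G_0$-stable, it contains $X_k$.
\end{proof}

\end{document}
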